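\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Random sums and rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Ruzsa proved that a sparse set $A\subseteq\Z/N\Z$, $N$ prime, with $|A+A|\leq K|A|$ or $|A-A|\leq K|A|$ lies in a short arithmetic progression, and so is Freiman isomorphic to a set of integers. We give a short, self-contained proof in which one variance computation takes the place of Pl\"unnecke's inequality and the covering arguments. It also gives a better bound: density at most $(32K)^{-12K}$ suffices, in place of $(32K)^{-12K^2}$.
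\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Residues modulo a prime $N$ add like integers as long as their sums do not wrap around. It is useful to know when a set of residues can be moved to a position where no wrapping occurs, since theorems about integers then apply to it.

Let $k\geq2$. A bijection $f$ between subsets of abelian groups is a \emph{Freiman isomorphism of order $k$}, or \emph{$F_k$-isomorphism}, if
\[ \sum_{i=1}^k a_i=\sum_{i=1}^k a_i' \iff \sum_{i=1}^k f(a_i)=\sum_{i=1}^k f(a_i') \]
for all $a_i,a_i'$ in its domain. A set having an $F_k$-isomorphic copy in $\Z$ is called \emph{rectifiable of order $k$}.

Freiman \cite{freiman} showed that a set $A\subseteq\Z/N\Z$ with $|A+A|\leq K|A|$ is rectifiable once its density is small enough in terms of $K$. His proof, like that of Bilu, Lev and Ruzsa \cite{blr}, depends on his structure theorem. Green and Ruzsa \cite{gr} removed this dependence by estimating the following quantity directly.

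\begin{definition}
For $A\subseteq\Z/N\Z$, the \emph{diameter} $\diam A$ is the least $l$ such that some progression $\{a,a+d,\dots,a+ld\}$ contains $A$.
\end{definition}

If $kl<N$, then $a+jd\mapsto j$ is an $F_k$-isomorphism of $A$ with a subset of $\{0,\dots,l\}$. Thus sets of small diameter are rectifiable.

The proof in \cite{gr} is the simplest earlier one known to us. It combines a Pl\"unnecke-type inequality (now available by Petridis's method \cite{petridis}), a refined covering lemma and a lattice point count to bound the iterated sumsets of $A-A$. This produces a large Fourier coefficient, which is converted into a diameter bound by a theorem of Lev and an argument about gaps. Our purpose is to give a proof that needs nothing beyond elementary probability and Parseval's identity.

In the statements below, $K\geq1$ is real, $k\geq2$ is an integer, and $A$ is a finite nonempty set with
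\begin{equation}\label{doubling}
\min(|A+A|,|A-A|)\leq K|A|.
\end{equation}

\begin{theorem}\label{thm1}
Let $N$ be prime, and let $A\subseteq\Z/N\Z$ satisfy \eqref{doubling} and have density $\alpha=|A|/N\leq1/2$. Then
\begin{equation}\label{new}
\diam A\leq 6K\alpha^{1/(6K-4)}\sqrt{\log(1/\alpha)}\,N.
\end{equation}
In particular, if $\alpha\leq(16K)^{-12K^2}$, then
\begin{equation}\label{old}
\diam A\leq 12\alpha^{1/(4K^2)}\sqrt{\log(1/\alpha)}\,N.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $N$ be prime, and let $A\subseteq\Z/N\Z$ satisfy \eqref{doubling} and have density at most $(16kK)^{-12K}$. Then $\diam A<N/(4k)$, and so $A$ is rectifiable of order $k$.
\end{theorem}

\begin{theorem}\label{thm3}
Every $A\subseteq\Z$ satisfying \eqref{doubling} has an $F_k$-isomorphic copy among the integers in $[1,(16kK)^{12K}|A|]$.
\end{theorem}

The main results of \cite{gr} are \eqref{old} and the versions of Theorems \ref{thm2} and \ref{thm3} with $12K^2$ in place of $12K$. Exponents nearly linear in $K$ are known for Freiman's structure theorem through much deeper arguments \cite{schoen11,sanders13}, so our emphasis is on the proof more than on the bounds.

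The exponent in \eqref{new} has the correct order. Indeed, a random $n$-element set lies in some progression of $L$ terms with probability at most $N^2(L/N)^n$, so some such set has diameter at least $N^{1-2/n}-1$. It satisfies \eqref{doubling} with $K=(n+1)/2$, and for this $K$ no exponent above $2/(2K-1)$ is possible.

We keep the plan of Green and Ruzsa, which leads from slow growth to a large Fourier coefficient and then to the diameter, but carry it out with random sums instead of sumsets. In \S\ref{sec2} we show that these sums have slowly growing entropy. In \S\ref{sec3} we describe one distribution on $A$ whose Fourier coefficients control the diameter, and in \S\ref{sec4} we show that \emph{every} distribution on $A$ has a large coefficient. The theorems follow in \S\ref{sec5}, and \S\ref{sec6} records a consequence for torsion groups.

\section{Doubling and the entropy of iterated sums}\label{sec2}

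In all the lemmas, $G$ is an abelian group of order $N$, and $A\subseteq G$ is a set of size $n=\alpha N$ satisfying \eqref{doubling}. We fix a sign so that $B=\pm A$ has
\[ |A+B|\leq Kn. \]
The random variables $U$ and $Y$ are uniform on $A$ and $B$ respectively, and $U_i,X_i,Y_i$ denote mutually independent copies of $U,X,Y$.

The entropy of a random variable $S$ with mass function $p$ is $H(S)=-\E\log p(S)$. Jensen's inequality gives
\begin{equation}\label{jensen}
-\log\sum_s p(s)^2\leq H(S)\leq\log|\{s:p(s)>0\}|.
\end{equation}

The first lemma is the heart of the proof. Its opening step, which writes an entropy increment as a mutual information, is familiar from Kaimanovich and Vershik \cite{kv}. The variance bound \eqref{variance} is the easiest case of an inequality of Dembo, Kagan and Shepp \cite{dks}. Related uses of randomness for sets of small doubling appear in Croot and Sisask \cite{cs} and Sanders \cite{sanders-stat}.

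\begin{lemma}\label{increment}
Let $X$ be any random variable with values in $A$, let $m\geq1$, and put
\[ S=W+\sum_{i=1}^m(X_i+Y_i), \]
where $W$ is a random element of $G$ independent of all the other summands. Then
\[ H(S)-H(S-X_1)\leq\frac{K-1}{m}. \]
The same holds with the roles of $A$ and $B$ exchanged.
\end{lemma}

\begin{proof}
Write $Z_i=X_i+Y_i$. Ignoring values of probability zero, define
\begin{gather*}
p_a=\P(X_1=a),\\
f_a(z)=\P(X_1=a\mid Z_1=z),\qquad g_a(s)=\P(X_1=a\mid S=s).
\end{gather*}
Both $f_a(Z_1)$ and $g_a(S)$ have mean $p_a$. By Bayes' rule,
\[ \frac{g_a(s)}{p_a}=\frac{\P(S-X_1=s-a)}{\P(S=s)}. \]
Using $\log t\leq t-1$, we get
\begin{equation}\label{information}
\begin{split}
H(S)-H(S-X_1)&=\E\log\frac{g_{X_1}(S)}{p_{X_1}}\\
&\leq\sum_a\frac{\E[g_a(S)^2]}{p_a}-1=\sum_a\frac{\Var g_a(S)}{p_a}.
\end{split}
\end{equation}

Since $S-Z_1$ is independent of $(X_1,Z_1)$, we have $g_a(S)=\E[f_a(Z_1)\mid S]$. As $S$ is symmetric in the $Z_i$, it follows that
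\[ g_a(S)=\E\Big[\frac1m\sum_{i=1}^m f_a(Z_i)\Bigm| S\Big]. \]
Taking a conditional expectation cannot increase variance, and the $Z_i$ are independent. Hence
\begin{equation}\label{variance}
\Var g_a(S)\leq\frac1m\Var f_a(Z_1).
\end{equation}

Finally, $\P(Z_1=z)f_a(z)=p_a\P(Y=z-a)\leq p_a/n$, and so
\begin{equation}\label{onepair}
\begin{split}
1+\sum_a\frac{\Var f_a(Z_1)}{p_a}&=\sum_z\sum_a\frac{\P(Z_1=z)f_a(z)^2}{p_a}\\
&\leq\frac1n\sum_z\sum_a f_a(z)\leq\frac{|A+B|}{n}\leq K.
\end{split}
\end{equation}
Combining \eqref{information}, \eqref{variance} and \eqref{onepair} proves the inequality. The hypotheses $|A|=|B|=n$ and $|A+B|\leq Kn$ are symmetric, which gives the last assertion.
\end{proof}

\begin{lemma}\label{growth}
Let $X$ be any random variable with values in $A$, and put
\[ S_m=U_0+Y_0+\sum_{i=1}^m(X_i+U_i+Y_i). \]
Then $e^{H(S_m)}\leq(4m)^{3K-3}n$ for every $m\geq1$.
\end{lemma}

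\begin{proof}
By \eqref{jensen}, $H(S_0)\leq\log(Kn)\leq\log n+K-1$. Pass from $S_{j-1}$ to $S_j$ by adding $X_j$, $U_j$ and $Y_j$ one at a time. After each addition, the sum contains at least $j$ copies of each of $X$, $U$ and $Y$. Thus Lemma \ref{increment} applies with $m=j$ and with the new summand in the role of $X_1$: we pair copies of $X$ or $U$ with copies of $Y$, or copies of $Y$ with copies of $U$, and put the remaining terms into $W$. This gives $H(S_j)-H(S_{j-1})\leq3(K-1)/j$. Summing over $j$,
\[ H(S_m)\leq\log n+(K-1)(4+3\log m)\leq\log n+3(K-1)\log(4m). \qedhere \]
\end{proof}

\section{A distribution that controls the diameter}\label{sec3}

We regard characters as homomorphisms $\gamma:G\to\R/\Z$, write $\|t\|$ for the distance from $t$ to the nearest integer, and set
\[ \widehat X(\gamma)=\E\,e^{2\pi i\gamma(X)}. \]
A large value of $|\widehat U(\gamma)|$ says only that $\gamma$ maps most of $A$ into a short arc. Green and Ruzsa deal with the exceptional elements by passing to the difference set, to which each of them contributes a whole translate; compare also \cite[Proposition 4.39]{tv}. We use this idea to choose a distribution on $A$ itself.

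\begin{lemma}\label{arc}
There is a random variable $X$ with values in $A$ such that, for every character $\gamma$ and all $a,a'\in A$,
\[ \|\gamma(a-a')\|\leq K\sqrt{2\big(1-|\widehat X(\gamma)|\big)}. \]
\end{lemma}

\begin{proof}
For each $s\in A+B$ fix a representation $s=u_s\pm v_s$ with $u_s,v_s\in A$, the sign being that in $B=\pm A$. Choose $s\in A+B$ uniformly, and let $X$ be $u_s$ or $v_s$ according to the toss of a fair coin.

Given $\gamma$, write $\widehat X(\gamma)=|\widehat X(\gamma)|e^{2\pi i\theta}$ and put
\[ \phi(x)=\|\gamma(x)-\theta\|,\qquad \psi(s)=\|\gamma(s)-(\theta\pm\theta)\|. \]
The triangle inequality gives $\psi(s)\leq\phi(u_s)+\phi(v_s)$, and also
\[ \|\gamma(a-a')\|\leq\psi(a+b)+\psi(a'+b) \]
for every $b\in B$. Averaging over $b$, we obtain
\[ \|\gamma(a-a')\|\leq\frac2n\sum_{s\in A+B}\psi(s)\leq\frac{4|A+B|}{n}\,\E\phi(X)\leq4K\,\E\phi(X). \]
To finish, use $1-\cos2\pi t\geq8\|t\|^2$ to get
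\[ 1-|\widehat X(\gamma)|=\E\big(1-\cos2\pi\phi(X)\big)\geq8\big(\E\phi(X)\big)^2. \qedhere \]
\end{proof}

\section{Every distribution has a large Fourier coefficient}\label{sec4}

The next step is the moment argument of \cite[\S4]{gr} and Schoen \cite{schoen03}, with entropy in place of the size of a sumset.

\begin{lemma}\label{large}
Let $m$ be a positive integer with $(4m)^{3K-2}\alpha\leq1$. For any random variable $X$ with values in $A$ there is a character $\gamma\neq0$ such that
\[ |\widehat X(\gamma)|\geq\alpha^{1/(2m)}\geq1-\frac{\log(1/\alpha)}{2m}. \]
\end{lemma}

\begin{proof}
Let $\lambda=\max_{\gamma\neq0}|\widehat X(\gamma)|$, and take $S_m$ from Lemma \ref{growth}. Parseval's identity and \eqref{jensen} give
\[ \sum_\gamma|\widehat{S_m}(\gamma)|^2=N\sum_s\P(S_m=s)^2\geq Ne^{-H(S_m)}\geq\frac{1}{(4m)^{3K-3}\alpha}\geq2. \]
The independent summands of $S_m$ include $U_0,X_1,\dots,X_m$, so the left side is at most
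\[ 1+\lambda^{2m}\sum_\gamma|\widehat U(\gamma)|^2=1+\lambda^{2m}/\alpha. \]
Therefore $\lambda^{2m}\geq\alpha$. The second inequality is $e^{-t}\geq1-t$.
\end{proof}

\section{Deducing the theorems}\label{sec5}

Suppose that $\alpha\leq1/2$, and put
\[ y=\alpha^{-1/(3K-2)},\qquad \delta=3K\sqrt{\frac{\log(1/\alpha)}{y}}. \]
Then there is a character $\gamma\neq0$ such that
\begin{equation}\label{short}
\|\gamma(a-a')\|\leq\delta\qquad\text{for all }a,a'\in A.
\end{equation}
If $y<4$ this is trivial, because $\delta>1/2$. Otherwise take $m=\lfloor y/4\rfloor\geq y/8$ and apply Lemma \ref{large} to the variable $X$ of Lemma \ref{arc}. The two lemmas give the bound $K\sqrt{\log(1/\alpha)/m}\leq\delta$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Here $\gamma(x)=rx/N$ for some invertible residue $r$. Fix $a'\in A$. By \eqref{short}, every element of $A$ has the form $a'+jr^{-1}$ with $j$ an integer and $|j|\leq\delta N$. Hence $\diam A\leq2\delta N$, which is \eqref{new}.

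If $\alpha\leq(16K)^{-12K^2}$, then, since $6K-4\leq3K^2$,
\[ \alpha^{1/(6K-4)}\leq\alpha^{1/(12K^2)}\alpha^{1/(4K^2)}\leq\frac{\alpha^{1/(4K^2)}}{16K}. \]
This gives \eqref{old}, even with $3/8$ in place of $12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The density hypothesis implies $y\geq(16kK)^4$. Also $\log(1/\alpha)\leq3K\log y\leq6Ky^{1/4}$, by the inequality $\log t\leq t/2$ with $t=y^{1/4}$. Thus
\begin{equation}\label{small}
2\delta\leq(6K)^{3/2}y^{-3/8}\leq\Big(\frac{3}{8k}\Big)^{3/2}<\frac1{4k},
\end{equation}
and we have seen that $\diam A\leq2\delta N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We use the minimality argument of \cite{gr}. Since $F_k$-isomorphisms preserve \eqref{doubling}, we may replace $A$ by an $F_k$-isomorphic subset of $\{1,\dots,L\}$ with $L$ as small as possible. Choose a prime $N$ with $kL<N\leq2kL$, so that reduction modulo $N$ is an $F_k$-isomorphism on $A$. If $L>(16kK)^{12K}|A|$, then by Theorem \ref{thm2} the image has diameter $l<N/(4k)\leq L/2$. It is then $F_k$-isomorphic to a subset of $\{1,\dots,l+1\}$ with $l+1<L$, a contradiction.
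\end{proof}

\section{Small doubling in groups of bounded exponent}\label{sec6}

Since \eqref{short} holds in every finite abelian group, we get the following with no further work.

\begin{theorem}
If $A$ satisfies \eqref{doubling} in an abelian group of exponent $q\geq2$, then $A$ lies in a coset of a subgroup of order less than $(16qK)^{12K}|A|$.
\end{theorem}

\begin{proof}
Translate so that $0\in A$, and let $G$ be the finite group generated by $A$. If $|A|/|G|\leq(16qK)^{-12K}$, then \eqref{short} and \eqref{small}, with $k=q$, give a character $\gamma\neq0$ with $\|\gamma(a)\|<1/q$ for all $a\in A$. The values of $\gamma$ are multiples of $1/q$, so $\gamma$ vanishes on $A$ and hence on $G$, which is impossible.
\end{proof}

This is better than the corresponding byproduct of \cite{gr}, the bound $K^2q^{\lfloor2K^2-2\rfloor}|A|$, for large $K$ but not for small $K$. For the stronger bound $q^{O(K)}|A|$ conjectured by Ruzsa, see Even-Zohar and Lovett \cite{el} when $q$ is prime, and Jing, Kong and Roy \cite{jkr} in general.

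\end{document}
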